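\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\HS{{\rm HS}}
\def\Xr{\Xi_{\rm red}}

\title{Convergence of Weil Ground States\\ and the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $QW_\lambda$ be Weil's quadratic form on $[\lambda^{-1},\lambda]$. If its lowest eigenvalue is simple with even eigenfunction $\xi_\lambda$, then $\widehat\xi_\lambda$ has only real zeros. Connes, Consani and Moscovici proposed to prove the Riemann Hypothesis (RH) by showing that $\widehat\xi_\lambda$ converges to Riemann's $\Xi$. We prove that, along a sequence of cutoffs and up to the multiplicities of the zeros, this convergence is equivalent to RH. Along such a sequence each zero is approximated with error $\lambda^{O(1)}e^{-4\pi\lambda^2}$. If RH holds and the ground state is simple and even for all large $\lambda$, no passage to a sequence is needed.

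There are four steps.
(1) To each positive definite shift $QW_\lambda-c$ we attach a Hilbert--Schmidt operator.
(2) A quantity which is monotone along the level curves of its norm shows that these curves cannot run to infinity.
(3) Where the norm stays bounded as the form degenerates, the nearby ground states are simple, even, and close to the determinant of the operator.
(4) We show that zeros in excess can only move away from the origin.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For $\lambda>1$, Weil's explicit formula \cite{We} defines a lower-bounded quadratic form $QW_\lambda$ with discrete spectrum on $L^2([\lambda^{-1},\lambda],du/u)$, which involves only the primes $p\le\lambda^2$ \cite{CC,CCM}. We call $\lambda$ \emph{admissible} if the lowest eigenvalue is simple and its eigenfunction $\xi_\lambda$, the ground state, is invariant under $u\mapsto u^{-1}$. By the theorem of Connes and van Suijlekom \cite{CvS}, the entire function
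\[
\widehat\xi_\lambda(z)=\int\xi_\lambda(u)\,u^{-iz}\,\frac{du}u
\]
then has only real zeros, whatever the sign of the eigenvalue.

Connes, Consani and Moscovici \cite{CCM} (see also \cite{Co}) conjectured that suitable multiples of $\widehat\xi_\lambda$ converge, as $\lambda\to\infty$, to
\[
\Xi(z)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),\qquad s=\tfrac12-iz.
\]
By Hurwitz's theorem this would prove RH. Two steps are missing from this strategy: admissibility and convergence. The numerical evidence is strong. For $\lambda^2=250$ the first zero of $\zeta$ is reproduced to $1341$ decimal places \cite{ACL}.

Much less has been proved. Admissibility is known for $\lambda$ close to $1$ \cite{Su1}, and by a certified computation at $\lambda=e^{0.8}$ \cite{Zh}. Kastoris \cite{Ka} and Connes--Kastoris \cite{CK} bound the lowest eigenvalue from above. Andrews, Connes and La Gatta \cite{ACL} obtain both steps from the positivity of $QW_\lambda$ together with a second hypothesis, which matches its low eigenvalues with those of the prolate spheroidal functions. Suzuki \cite{Su2} proves under RH the convergence of a different family of entire functions, built from the inner product $QW_\lambda$. Unlike the ground states, these are defined only once positivity is known. To our knowledge it has remained open whether the strategy of \cite{CCM} can succeed even if RH is true.

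We answer this question. Let
\[
\Xr(z)=\prod_\gamma\Bigl(1-\frac{z^2}{\gamma^2}\Bigr),
\]
where $\gamma$ runs through the zeros of $\Xi$ with $\Re\gamma>0$, each taken \emph{once}. Thus $\Xr=\Xi/\Xi(0)$ exactly when the zeros of $\zeta$ are simple.

\begin{thm}\label{main1}
The following are equivalent.\newline
$(a)$~The Riemann Hypothesis.\newline
$(b)$~There are admissible $\lambda_n\to\infty$ such that, for a suitable normalization, $\widehat\xi_{\lambda_n}\to\Xr$ uniformly on compact subsets of $\C$.
\end{thm}

No assumption is made on multiplicities, on gaps between zeros, or on the eigenvalues of $QW_\lambda$. The next theorem identifies the good cutoffs from the ground states alone, accounts for the accuracy observed numerically, and shows that under RH the second missing step follows from the first. Assume RH and let $\gamma_1<\gamma_2<\cdots$ be the distinct positive zeros of $\Xi$. For admissible $\lambda$ we can normalize by $\widehat\xi_\lambda(0)=1$ (Lemma \ref{boundary}). Let $x_{1,\lambda}<x_{2,\lambda}<\cdots$ be the positive zeros of $\widehat\xi_\lambda$, and put
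\[
\Sigma_\lambda=\frac12\int(\log u)^2\,\xi_\lambda(u)\,\frac{du}u .
\]

\begin{thm}\label{main2}
Assume RH.\newline
$(i)$~As $\lambda\to\infty$ through admissible values, $\liminf\Sigma_\lambda=\sum_j\gamma_j^{-2}$. The sequences which fulfill $(b)$ are exactly those along which $\Sigma_\lambda$ tends to this lower limit.\newline
$(ii)$~Along any such sequence, for each $j$ and with an absolute constant $C$,
\[
x_{j,\lambda}=\gamma_j+O\bigl(\lambda^Ce^{-4\pi\lambda^2}\bigr).
\]
$(iii)$~If all large $\lambda$ are admissible, then $\widehat\xi_\lambda\to\Xr$ as $\lambda\to\infty$, uniformly on compact sets.
\end{thm}

\begin{cor}\label{simple}
Suppose that all large $\lambda$ are admissible. Then suitable multiples of $\widehat\xi_\lambda$ converge locally uniformly to $\Xi$ as $\lambda\to\infty$ if and only if RH holds and all the zeros of $\zeta$ are simple.
\end{cor}

It is not hard to see that each $\gamma_j$ attracts a zero of $\widehat\xi_\lambda$. The difficulty is to exclude further zeros. The zeros of $\widehat\xi_\lambda$ are governed by the form $QW_\lambda-c$, with $c$ the lowest eigenvalue. This form is the integral of $|\widehat f|^2$ against a \emph{signed} measure, so the comparison with the $\gamma_j$ used in \cite{Su2} for $c=0$ is lost. We therefore work with all the shifts $c$ at once, in the following stages.
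\begin{enumerate}
\item To each positive definite shift we attach an entire function with real zeros, and the sum $\Sigma$ of the inverse squares of its positive zeros (Section \ref{sdef}).
\item We show that the norm of a certain linear form is monotone along each level curve of $\Sigma$. Hence no level curve above $\sum\gamma_j^{-2}$ persists as $c\to0$ (Section \ref{slevel}). This is the main new idea.
\item We pass to the boundary, where the form degenerates, and obtain admissibility and convergence together (Sections \ref{sdeg} and \ref{sconv}).
\item We determine the direction in which a zero in excess must move (Section \ref{smotion}).
\end{enumerate}
These arguments apply to a general class of discrete measures. We return to $\zeta$ in Section \ref{szeta}, and an appendix constructs the test functions which give the rate.

\section{Quadratic form associated to a discrete measure}\label{ssetup}

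Let $2\le\gamma_1<\gamma_2<\cdots$ and $Z=\{\pm\gamma_j\}$. The bound $\gamma_1\ge2$ is only a choice of scale. Let $\mu=\sum_{\gamma\in Z}m_\gamma\delta_\gamma$ be an even measure with $m_\gamma\ge1$ and $\mu([0,T])=O(T\log T)$. Put
\[
\Sigma_\infty=\sum_j\gamma_j^{-2},\qquad\Theta(z)=\prod_j(1-z^2/\gamma_j^2).
\]
For $a>0$, let $\cH_a$ be the space of entire functions $F(z)=\widehat f(z)=\int f(x)e^{-izx}dx$, with $f\in L^2([-a,a])$, such that
\[
\|F\|_{\log}^2:=\int_\R|F(t)|^2\log(e+|t|)\,dt<\infty.
\]
We write $\cH_a^+$ and $\cH_a^-$ for its even and odd parts, and set
\[
\langle F\mid G\rangle=\frac1{2\pi}\int_\R\overline FG\,dt,\qquad Q(F,G)=\int\overline FG\,d\mu,\qquad Q_c(F,G)=Q(F,G)-c\langle F\mid G\rangle .
\]
We abbreviate $\|F\|^2=\langle F\mid F\rangle$, $Q(F)=Q(F,F)$ and $Q_c(F)=Q_c(F,F)$. Our standing assumption is that, for each $a$,
\begin{equation}\label{hyp}
\bigl(Q(F)+\|F\|^2\bigr)^{1/2}\ \text{ and }\ \|F\|_{\log}\ \text{ are equivalent norms on }\cH_a.
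\end{equation}
We fix $\phi\in C_c^\infty(-1,1)$ with $\widehat\phi(0)=1$.

\begin{lem}\label{spaces}
$(i)$~For $F\in\cH_a$ one has $|F(z)|\le\sqrt{2a}\,e^{a|\Im z|}\|F\|$.\newline
$(ii)$~If $F\in\cH_a$ and $F(w)=0$, then $F/(z-w)\in\cH_a$. If $w$ is real, $\|F/(z-w)\|\le2a\|F\|$.\newline
$(iii)$~The inclusion of $(\cH_a,\|\cdot\|_{\log})$ in $L^2(\R)$ is compact.\newline
$(iv)$~The transforms of functions in $C_c^\infty(-a,a)$ are dense in $\cH_a$. In particular $\bigcup_{b<a}\cH_b$ is dense in $\cH_a$. Moreover $\bigcap_{b>a}\cH_b=\cH_a$.
\end{lem}
\proof $(i)$~This is the Cauchy--Schwarz inequality.

$(ii)$~The quotient is the transform of
\begin{equation}\label{division}
x\mapsto i\int_{-\infty}^xe^{iw(x-y)}f(y)\,dy=-i\int_x^\infty e^{iw(x-y)}f(y)\,dy.
\end{equation}
This function is supported in $[-a,a]$, and for real $w$ it is bounded by $\sqrt{2a}\|F\|$.

$(iii)$~The unit ball is a normal family by $(i)$, and its tails are uniformly small in $L^2$.

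$(iv)$~For $\|\cdot\|_{\log}$ one has $F(\theta z)\to F$ as $\theta\uparrow1$, and $F(\theta z)\widehat\phi(hz)\to F(\theta z)$ as $h\downarrow0$. The last assertion is clear.\endproof

Let $\epsilon(a)$ be the infimum of $Q(F)/\|F\|^2$ on $\cH_a$. By \eqref{hyp} and Lemma \ref{spaces}$(iii)$, the form $Q$ on $\cH_a$ is closed with discrete spectrum, and $\epsilon(a)$ is its lowest eigenvalue. A \emph{ground state} at $a$ is a nonzero $F\in\cH_a$ with $Q_{\epsilon(a)}(G,F)=0$ for all $G\in\cH_a$.

\begin{lem}\label{eps}
$(i)$~If $a_n\to a$ and $F_n$ is a ground state at $a_n$ with $\|F_n\|=1$, then a subsequence of $F_n$ converges in $L^2$ to a ground state at $a$.\newline
$(ii)$~The function $\epsilon$ is continuous, strictly decreasing and positive, and tends to $0$ as $a\to\infty$.
\end{lem}
\proof By Lemma \ref{spaces}$(iv)$, $\limsup\epsilon(a_n)\le\epsilon(a)$. So $F_n$ is bounded in $\cH_{a+1}$, and every subsequence has a further one which converges, weakly there and strongly in $L^2$, to some $F\in\cH_a$ with $\|F\|=1$. Along it $\epsilon(a)\le Q(F)\le\liminf\epsilon(a_n)$. This gives $(i)$ and the continuity.

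If $b<a$, $\epsilon(b)=\epsilon(a)$, and $F$ is a ground state at $b$, then the functions $e^{ihz}F$ with $|h|\le a-b$ are infinitely many independent ground states at $a$. This is impossible, so $\epsilon$ is strictly decreasing. Being nonnegative, it is positive. Finally $Q(\widehat\phi(az))=O(a^{-K})$ for every $K$, while $\|\widehat\phi(az)\|^2$ is a constant multiple of $1/a$.\endproof

\section{The positive definite case}\label{sdef}

Let $\cR=\{(a,c)\mid a>0,\ 0\le c<\epsilon(a)\}$. For $(a,c)\in\cR$ one has
\begin{equation}\label{coercive}
Q_c(F)\ge\Bigl(1-\frac c{\epsilon(a)}\Bigr)Q(F)\ge(\epsilon(a)-c)\|F\|^2,\qquad\forall F\in\cH_a.
\end{equation}
Thus $\|F\|_c:=Q_c(F)^{1/2}$ is a Hilbert norm on $\cH_a$, equivalent to $\|\cdot\|_{\log}$. This Hilbert space is a de Branges space \cite{dB}; for Weil's form it was introduced in \cite{Su1}. For $c=0$, Proposition \ref{operator} and Lemma \ref{sigma}$(i)$ below are in substance in \cite{Su2}. We give direct proofs.

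Define $k\in\cH_a^+$ and $r\in\cH_a^-$ by $Q_c(k,F)=F(0)$ and $Q_c(r,F)=F'(0)$ for all $F\in\cH_a$. Put
\[
M=k(0)=\|k\|_c^2,\qquad A=\frac{k-zr}M,\qquad VF=\frac{F-F(0)A}z .
\]
The function $A$ is even, of exponential type, and $A(0)=1$. We display the dependence on $a$ and $c$ when needed. The restriction of $V$ to $\cH_a^-$ is the operator $D:F\mapsto F/z$.

\begin{prop}\label{operator}
$(i)$~$V$ is a compact selfadjoint operator on $(\cH_a,Q_c)$ which exchanges $\cH_a^+$ and $\cH_a^-$.\newline
$(ii)$~The zeros of $A$ are real and simple. Their inverses are the nonzero eigenvalues of $V$, and these are simple.\newline
$(iii)$~Let $x_1(a,c)<x_2(a,c)<\cdots$ be the positive zeros of $A$. Then $A=\prod_j(1-z^2/x_j^2)$ and
\begin{equation}\label{defsigma}
\Sigma(a,c):=\sum_jx_j^{-2}=-\tfrac12A''(0)=\tfrac12\|V\|_\HS^2=\|D\|_\HS^2,
\end{equation}
\begin{equation}\label{maxmin}
x_j(a,c)^{-2}=\max_{W\subset\cH_a^-,\ \dim W=j}\ \ \min_{0\ne F\in W}\ \frac{Q_c(F/z)}{Q_c(F)} .
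\end{equation}
\end{prop}
\proof $(i)$~The space $\cH_a$ is the sum of $\C k$ and of the functions vanishing at $0$. One has $Vk=r$, and $VF=F/z$ if $F(0)=0$. So $V$ maps $\cH_a$ to itself. If $F(0)=G(0)=0$, then $Q_c(F,G/z)=Q_c(F/z,G)$ because the integrals are over the real line. Also $Q_c(k,VG)=G'(0)=Q_c(Vk,G)$ and $Q_c(k,Vk)=r(0)=0$. Hence $V$ is symmetric. For $F(0)=0$, Lemma \ref{spaces}$(ii)$ gives $\|F/z\|_{\log}\le C_a\|F\|$, so $V$ is compact by Lemma \ref{spaces}$(iii)$.

$(ii)$~The equation $VF=F/x$ reads $(1-z/x)F=F(0)A$. A nonzero solution forces $A(x)=0$ and is proportional to $F_x=A/(1-z/x)$. Conversely, if $A(x)=0$, then $k-xr$ vanishes at $x$, and $MA=(k-xr)-(z-x)r$ shows that $F_x\in\cH_a$. So $1/x$ is an eigenvalue and $x$ is real. If $x$ were a multiple zero, $G=F_x/(1-z/x)\in\cH_a$ would fulfill $(V-1/x)G=F_x/x$. This is impossible for a selfadjoint operator.

$(iii)$~As a function of $z^2$, $A$ has order at most $1/2$, so the product formula is Hadamard's theorem. By $(i)$, $V$ is the sum of $D$ and $D^*$, and the eigenvalues of $D^*D$ are the $x_j^{-2}$. There are infinitely many since $D$ is injective. This gives \eqref{defsigma} and \eqref{maxmin}.\endproof

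For $b\le a$ let $P_b$ be the $Q_c$-orthogonal projection of $\cH_a$ on $\cH_b$. It preserves parity. Since $D$ is given by the same formula on $\cH_a^-$ and $\cH_b^-$,
\begin{equation}\label{increment}
\Sigma(b,c)=\|DP_b\|_\HS^2,\qquad\Sigma(a,c)-\Sigma(b,c)=\|D(1-P_b)\|_\HS^2 .
\end{equation}

\begin{lem}\label{sigma}
$(i)$~$\Sigma(a,0)\le\Sigma_\infty$ for all $a$.\newline
$(ii)$~On $\cR$, the function $\Sigma(a,c)$ is continuous and nondecreasing in $a$.\newline
$(iii)$~If $0\le c'\le c''<\epsilon(a)$, the ratio $\Sigma(a,c')/\Sigma(a,c'')$ and its inverse are at most $1+\frac{c''-c'}{\epsilon(a)-c''}$.
\end{lem}
\proof $(i)$~For $c=0$ the space $\cH_a^-$ embeds isometrically in the odd part of $L^2(\mu)$. On the latter, multiplication by $1/t$ has squared Hilbert--Schmidt norm $\Sigma_\infty$.

$(ii)$~This follows from \eqref{increment}, since $P_b$ is strongly continuous in $b$ by Lemma \ref{spaces}$(iv)$.

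$(iii)$~By \eqref{coercive}, $Q_{c''}\le Q_{c'}\le\bigl(1+\frac{c''-c'}{\epsilon(a)-c''}\bigr)Q_{c''}$, and the map $D$ does not depend on $c$.\endproof

\section{Level curves of the Hilbert--Schmidt norm}\label{slevel}

For $\sigma\in\R$ consider the linear form and its squared norm
\[
L_\sigma(F)=\tfrac12F''(0)+\sigma F(0),\qquad\Phi_\sigma(a,c)=\sup_{0\ne F\in\cH_a}\frac{|L_\sigma(F)|^2}{Q_c(F)} .
\]
On $\cR$ the function $\Phi_\sigma$ is nondecreasing in both variables. For even $F$ one has $V^2F=(F-F(0)A)/z^2$. Since $Dr=V^2k$, this gives
\begin{equation}\label{represent}
Q_c(Dr,F)=(V^2F)(0)=L_{\Sigma(a,c)}(F),\qquad\forall F\in\cH_a,
\end{equation}
all three terms being zero for odd $F$.

The next lemma says that $\Phi_\sigma$ is stationary in $a$ on the curve $\Sigma=\sigma$. It is a finite difference form of the equations of a Krein string (see \cite{DM}), in which $M$ is the mass.

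\begin{lem}\label{string}
Let $(a,c)\in\cR$, $b\le a$ and $\Delta=\Sigma(a,c)-\Sigma(b,c)$. Then\newline
$(i)$~$M_b\,\Delta\le\|r_a-r_b\|_c^2\le M_a\,\Delta$.\newline
$(ii)$~$0\le\Phi_\sigma(a,c)-\Phi_\sigma(b,c)\le M_a\bigl(\Delta+|\sigma-\Sigma(a,c)|\bigr)^2$.
\end{lem}
\proof $(i)$~Let $\rho=r_a-r_b=(1-P_b)r_a$. By \eqref{increment}, $\|D\rho\|_c\le\Delta^{1/2}\|\rho\|_c$. Hence
\[
\|\rho\|_c^2=Q_c(r_a,\rho)=\rho'(0)=Q_c(k_a,D\rho)\le(M_a\Delta)^{1/2}\|\rho\|_c .
\]
Applying \eqref{represent} at $a$ and at $b$ to $F=k_b$, we also get
\[
M_b\Delta=Q_c(D\rho,k_b)\le(M_b\Delta)^{1/2}\|\rho\|_c .
\]

$(ii)$~By \eqref{represent}, $L_\sigma$ is represented on $\cH_a$ by $q=Dr_a+(\sigma-\Sigma(a,c))k_a$. The difference to be estimated is $\|(1-P_b)q\|_c^2$. Since $Dr_b\in\cH_b$,
\[
\|(1-P_b)q\|_c\le\|D\rho\|_c+|\sigma-\Sigma(a,c)|\,M_a^{1/2},
\]
and $\|D\rho\|_c\le M_a^{1/2}\Delta$ by $(i)$.\endproof

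\begin{prop}\label{key}
Let $\sigma>\Sigma_\infty$. There are arbitrarily small $c>0$ such that $\Sigma(a,c)\le\sigma$ for every $a$ with $\epsilon(a)>c$.
\end{prop}
\proof Suppose not. Then there is $c_0>0$ such that for every $c\in(0,c_0]$ one has $\Sigma(a,c)>\sigma$ at some point $(a,c)\in\cR$. By Lemma \ref{sigma}$(i),(iii)$ we may shrink $c_0$ so that $c_0<\epsilon(1)$ and $\Sigma(1,c)<\sigma$ for $c\le c_0$. By Lemma \ref{sigma}$(ii)$ there is then a least $\alpha(c)>1$ with $(\alpha(c),c)\in\cR$ and $\Sigma(\alpha(c),c)=\sigma$. Put
\[
\psi(c)=\Phi_\sigma(\alpha(c),c).
\]

We claim that $\psi$ is nondecreasing on $(0,c_0]$. It is enough to prove this near a given $c_1$. Choose $a_1$ with $\epsilon(a_1)>c_1$ and $\Sigma(a_1,c_1)>\sigma$. By Lemma \ref{sigma}$(iii)$ there are $\kappa>0$ and an interval $I$, open in $(0,c_0]$ and containing $c_1$, such that $\epsilon(a_1)-c\ge\kappa$ and $\Sigma(a_1,c)>\sigma$ for $c\in I$. For $c\in I$ we thus have $\alpha(c)<a_1$. Moreover $M_{a,c}\le2a_1/\kappa$ for $a\le a_1$, by Lemma \ref{spaces}$(i)$ and \eqref{coercive}.

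Let $c'<c''$ in $I$, and put $a'=\alpha(c')$, $a''=\alpha(c'')$. Then $\Sigma(a',c')=\sigma=\Sigma(a'',c'')$, and Lemma \ref{sigma}$(iii)$ gives
\[
|\Sigma(a'',c')-\sigma|\le\sigma(c''-c')/\kappa .
\]
Apply Lemma \ref{string}$(ii)$ at $c'$, with $\{a,b\}=\{a',a''\}$. With $C=8a_1\sigma^2\kappa^{-3}$ we obtain
\[
\psi(c'')=\Phi_\sigma(a'',c'')\ge\Phi_\sigma(a'',c')\ge\psi(c')-C(c''-c')^2 .
\]
Dividing $[c',c'']$ into $n$ equal parts and adding these inequalities replaces $C$ by $C/n$. The claim follows.

Now fix $a\ge1$. For small $c$ one has $\Sigma(a,c)<\sigma$ by Lemma \ref{sigma}$(i),(iii)$, and so $\alpha(c)>a$. Therefore
\[
\Phi_\sigma(a,0)\le\Phi_\sigma(\alpha(c),c)=\psi(c)\le\psi(c_0),
\]
a bound independent of $a$. But $G=z^2\widehat\phi(az)\in\cH_a$ has $L_\sigma(G)=1$, while $Q(G)\to0$ as $a\to\infty$. This is a contradiction.\endproof

\section{The degenerate case}\label{sdeg}

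We now reach the boundary $c=\epsilon(a)$ of $\cR$, first with $a$ fixed and then with $c$ fixed. Let $\Omega$ be the set of $a$ for which the eigenvalue $\epsilon(a)$ is simple with an even ground state.

\begin{lem}\label{boundary}
Let $a\in\Omega$.\newline
$(i)$~There is a unique ground state $F_a$ with $F_a(0)=1$, and $a\mapsto F_a$ is continuous from $\Omega$ to $L^2$.\newline
$(ii)$~As $c\uparrow\epsilon(a)$, $A_{a,c}\to F_a$ locally uniformly.\newline
$(iii)$~$F_a=\prod_j(1-z^2/x_j(a)^2)$, where $0<x_1(a)<x_2(a)<\cdots$ are the limits of the $x_j(a,c)$. They are continuous on $\Omega$, and are given by \eqref{maxmin} with $c=\epsilon(a)$.
\end{lem}
\proof $(i)$~Let $F$ be a ground state. If $w$ were a multiple real zero of $F$, then
\[
Q_{\epsilon(a)}\bigl(F/(z-w)\bigr)=Q_{\epsilon(a)}\bigl(F/(z-w)^2,F\bigr)=0,
\]
and $F/(z-w)$ would be a second ground state. So the real zeros of $F$ are simple. Since $F$ is even, $F(0)\ne0$. The continuity follows from Lemma \ref{eps}$(i)$.

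$(ii)$~The $L^2$-orthogonal complement of $F_a$ in $\cH_a$ is also its $Q_c$-orthogonal complement. On it $Q_c\ge\kappa\|\cdot\|^2$ for all $c\le\epsilon(a)$, where $\kappa>0$ is the spectral gap. Hence $r$ and $k-F_a/((\epsilon(a)-c)\|F_a\|^2)$ stay bounded in $L^2$. It follows that $M\to\infty$, $k/M\to F_a$ and $r/M\to0$.

$(iii)$~By Hurwitz's theorem the zeros of $F_a$ are real, hence simple. Hadamard's theorem gives the product, which is infinite since $F_a\in L^2$. The convergence and continuity of the zeros follow again from Hurwitz's theorem. The quotient in \eqref{maxmin} converges uniformly in $F$, because $Q_c\ge\kappa\|\cdot\|^2$ on $\cH_a^-$ and $\|F/z\|_{\log}\le C_a\|F\|$.\endproof

For $a\in\Omega$ we put $\Sigma(a)=-\frac12F_a''(0)=\sum_jx_j(a)^{-2}$.

\begin{prop}\label{approach}
Let $c=\epsilon(a_*)$, and assume that $S=\sup_{a<a_*}\Sigma(a,c)$ is finite. Then every $a<a_*$ close enough to $a_*$ belongs to $\Omega$, and $\Sigma(a)\to S$ as $a\uparrow a_*$.
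\end{prop}
\proof Let $b<a<a_*$ and $\eta=\epsilon(a)-c>0$. Let $F$ be any ground state at $a$ with $\|F\|=1$. Then $Q_c(G,F)=\eta\langle G\mid F\rangle$ for $G\in\cH_a$. So $\|F\|_c^2=\eta$ and, by \eqref{coercive},
\[
\|P_bF\|_c^2=Q_c(P_bF,F)\le\eta\|P_bF\|\le\eta\,(\epsilon(b)-c)^{-1/2}\|P_bF\|_c .
\]
Let $V=V_{a,c}$. Its compression to $\cH_b$ is $V_{b,c}$, since both operators are selfadjoint, exchange parities, and agree on $\cH_b^-$. Hence
\[
\|V(1-P_b)\|_\HS^2=\|V\|_\HS^2-\|VP_b\|_\HS^2\le2\bigl(S-\Sigma(b,c)\bigr).
\]
Writing $F=P_bF+(1-P_b)F$ and using \eqref{coercive} again, we get
\[
\|VF\|\le\eta^{-1/2}\|VF\|_c\le\Bigl(\frac{2S\eta}{\epsilon(b)-c}\Bigr)^{1/2}+\bigl(2S-2\Sigma(b,c)\bigr)^{1/2}.
\]
Let $a\uparrow a_*$, so that $\eta\to0$, and then let $b\uparrow a_*$. We find that $\|VF\|\to0$, uniformly in the choice of $F$. By Lemma \ref{spaces}$(i)$,
\begin{equation}\label{close}
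F-F(0)A_{a,c}=z\,VF\longrightarrow0\quad\text{locally uniformly as }a\uparrow a_*.
\end{equation}

One has $|A_{a,c}(z)|\le e^{S|z|^2}$. If $F(0)$ tended to $0$ along a sequence, $F$ would therefore tend to $0$ locally uniformly, contrary to Lemma \ref{eps}$(i)$. So for $a$ near $a_*$, $|F(0)|$ has a positive lower bound over all ground states of norm one. Evaluation at $0$ is thus injective on the eigenspace, which is then one-dimensional. It is invariant under $z\mapsto-z$, and its generator is not odd. Hence $a\in\Omega$. Dividing \eqref{close} by $F(0)$ and taking second derivatives at $0$ gives $\Sigma(a)-\Sigma(a,c)\to0$.\endproof

\section{Convergence along a sequence}\label{sconv}

For positive $\gamma\in Z$ let
\[
\delta_\gamma(a)=\min\{Q(G)\mid G\in\cH_a,\ G(\gamma)=0,\ G'(\gamma)=1\}.
\]
The choice $G=(z-\gamma)\widehat\phi(a(z-\gamma))$ shows that
\begin{equation}\label{rapid}
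\delta_\gamma(a)=O(a^{-K})\quad\text{for every }K.
\end{equation}
The second part of the next lemma is an instance of the Kato--Temple argument \cite{Kato}.

\begin{lem}\label{attract}
Fix $\gamma$ and $d>0$, and let $a\to\infty$ in $\Omega$.\newline
$(i)$~$F_a$ has a zero $x=\gamma+O(\delta_\gamma(a)^{1/2})$.\newline
$(ii)$~If $x$ is the only zero of $F_a$ with $|1/x-1/\gamma|\le d$, then $x=\gamma+O(a\,\delta_\gamma(a))$.
\end{lem}
\proof By Lemma \ref{boundary} it is enough to prove both statements for $A_{a,c}$, with constants independent of $c<\epsilon(a)$. Let $\delta=\delta_\gamma(a)$, let $G$ attain the minimum, and put
\[
U=\frac{zG}{z-\gamma}=G+\frac{\gamma\,G}{z-\gamma}\in\cH_a.
\]
One has $c\|G\|^2\le\delta$, $\|G\|_c^2\le\delta$ and $\|U\|\le(1+2a\gamma)\|G\|$. Since $U(\gamma)=\gamma\ge2$, \eqref{rapid} gives
\[
\|U\|_c^2\ge\gamma^2-(1+2a\gamma)^2\delta\ge2
\]
for large $a$. Since $U(0)=0$, we have $(V-1/\gamma)U=-G/\gamma$. So $V$ has an eigenvalue $1/x$ within $\delta^{1/2}$ of $1/\gamma$, which proves $(i)$.

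For $(ii)$, decompose $U=U_1+U_2$, with $U_1$ in the eigenspace of $1/x$ and $U_2$ orthogonal to it. Then $\|U_2\|_c\le\delta^{1/2}/d$, and $\|U_1\|_c\ge1$ for large $a$. On $Z\setminus\{\gamma\}$ one has $|U|\le C_\gamma|G|$, and $G(\gamma)=0$. Hence
\[
|Q_c(U,G)|\le C_\gamma\delta+c\|U\|\|G\|=O(a\delta).
\]
The conclusion follows from
\[
\Bigl(\frac1x-\frac1\gamma\Bigr)\|U_1\|_c^2=Q_c\bigl(U_1,(V-1/\gamma)U\bigr)=\frac{Q_c(U_2,G)-Q_c(U,G)}\gamma=O(a\delta).
\]
\endproof

\begin{thm}\label{sequence}
$(i)$~The set $\Omega$ is unbounded, and $\liminf\Sigma(a)=\Sigma_\infty$ as $a\to\infty$ in $\Omega$.\newline
$(ii)$~Let $a_n\to\infty$ in $\Omega$. Then $F_{a_n}\to\Theta$ locally uniformly if and only if $\Sigma(a_n)\to\Sigma_\infty$.\newline
$(iii)$~In that case $x_j(a_n)=\gamma_j+O(a_n\delta_{\gamma_j}(a_n))$ for each $j$.
\end{thm}
\proof $(i)$~Let $\sigma>\Sigma_\infty$, and let $c$ be small and as in Proposition \ref{key}. By Lemma \ref{eps}, $c=\epsilon(a_*)$ with $a_*$ as large as we wish. Proposition \ref{approach} applies with $S\le\sigma$. So $\Omega$ is unbounded and $\liminf\Sigma(a)\le\sigma$. On the other hand, Lemma \ref{attract}$(i)$ applied to $\gamma_1,\dots,\gamma_j$ gives
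\begin{equation}\label{upper}
\limsup_{a\to\infty,\ a\in\Omega}x_j(a)\le\gamma_j .
\end{equation}
Hence $\liminf\Sigma(a)\ge\Sigma_\infty$.

$(ii)$~One has
\[
\sum_j\bigl|x_j(a)^{-2}-\gamma_j^{-2}\bigr|=\Sigma(a)-\Sigma_\infty+2\sum_j\bigl(\gamma_j^{-2}-x_j(a)^{-2}\bigr)_+ .
\]
The last sum tends to $0$ by \eqref{upper} and dominated convergence. So if $\Sigma(a_n)\to\Sigma_\infty$, the left side tends to $0$, and the products converge locally uniformly. The converse follows by taking second derivatives at $0$.

$(iii)$~We have just seen that $x_i(a_n)\to\gamma_i$ for each $i$. Thus Lemma \ref{attract}$(ii)$ applies with a fixed $d$.\endproof

\section{Motion of the zeros}\label{smotion}

Let $a\in\Omega$, $x=x_n(a)$ and $E=F_a/(z^2-x^2)$. We say that the zero $x$ is \emph{outgoing} if
\begin{equation}\label{outgoing}
\|zE\|^2-x^2\|E\|^2=\frac1{2\pi}\int_\R\frac{F_a(t)^2}{t^2-x^2}\,dt>0 .
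\end{equation}

\begin{lem}\label{velocity}
If $x_n(a)$ is outgoing, then $x_n(b)<x_n(a)$ for all $b<a$ in $\Omega$ close enough to $a$.
\end{lem}
\proof Let $c=\epsilon(a)$ and $\eta=\epsilon(b)-c>0$. Since $a\in\Omega$, $(\cH_a^-,Q_c)$ is a Hilbert space. Let $T$ be the compact positive operator on it defined by $Q_c(G,TF)=Q_c(G/z,F/z)$. By Lemma \ref{boundary}$(iii)$ its nonzero eigenvalues are the simple eigenvalues $\theta_j=x_j(a)^{-2}$. The eigenvectors are
\begin{equation}\label{eigenvectors}
Y_j=\frac{zF_a}{z^2-x_j(a)^2},
\end{equation}
because $Q_c(G,(T-\theta_j)Y_j)=Q_c(G/z,Y_j/z-\theta_jzY_j)=-\theta_jQ_c(G/z,F_a)=0$ for odd $G$.

The projections $P_b$ on $\cH_b^-$ tend strongly to $1$ as $b\uparrow a$, so $P_bTP_b\to T$ in norm. By \eqref{maxmin} its nonzero eigenvalues are $\theta_j^b=x_j(b,c)^{-2}$, and each is nondecreasing in $b$.

We first show that $\theta_n-\theta_n^b=o(\eta)$. Let $r\in\cH_a^-$ represent $F\mapsto F'(0)$, so that $r_{b,c}=P_br$. Testing on $F_b$ gives $M_{b,c}\ge1/Q_c(F_b)=1/(\eta\|F_b\|^2)$. For $b<b'<a$, Lemma \ref{string}$(i)$ therefore yields
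\[
\theta_n^{b'}-\theta_n^b\le\Sigma(b',c)-\Sigma(b,c)\le\eta\,\|F_b\|^2\,\|(1-P_b)r\|_c^2 .
\]
Let $b'\uparrow a$. The claim follows, since $\|F_b\|\to\|F_a\|$ and $P_br\to r$ as $b\uparrow a$.

Now let $Y_1^b,\dots,Y_n^b\in\cH_b^-$ be $Q_c$-orthonormal eigenvectors of $P_bTP_b$ for $\theta_1^b,\dots,\theta_n^b$. Up to phases they converge to the $Y_j/\|Y_j\|_c$. On their span, the forms $Q_{c+\eta}(F/z)$ and $Q_{c+\eta}(F)$ have matrices
\[
\theta_j^b\delta_{ij}-\eta\langle Y_i^b/z\mid Y_j^b/z\rangle\qquad\text{and}\qquad\delta_{ij}-\eta\langle Y_i^b\mid Y_j^b\rangle .
\]
The $\theta_j^b$ stay separated and the inner products stay bounded. By first order perturbation theory, the minimum of the quotient of the two forms is
\[
\theta_n^b+\eta\bigl(\theta_n^b\|Y_n^b\|^2-\|Y_n^b/z\|^2\bigr)+O(\eta^2)=\theta_n+\eta\,\frac{\theta_n\|zE\|^2-\|E\|^2}{\|zE\|_c^2}+o(\eta).
\]
By \eqref{outgoing} this exceeds $\theta_n$ for $b$ near $a$. By Lemma \ref{boundary}$(iii)$ at $b$, it is at most $x_n(b)^{-2}$.\endproof

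The next two lemmas show that a zero which lies too low for its rank is outgoing. The first treats a fixed rank, the second all large ranks uniformly in $a$.

\begin{lem}\label{low}
Fix $n\ge1$ and $x\in(\gamma_{n-1},\gamma_n)$, where $\gamma_0=0$. If $a\in\Omega$ is large enough and $x_n(a)=x$, then this zero is outgoing.
\end{lem}
\proof Write $c=\epsilon(a)$ and $x_j=x_j(a)$. The function $F_a$ has exactly $n-1$ zeros in $(0,x)$. So Lemma \ref{attract}$(i)$ and \eqref{rapid} give $x_j=\gamma_j+O(a^{-3})$ for $j<n$. Put
\[
G=E\prod_{j<n}\frac{z^2-\gamma_j^2}{z^2-x_j^2}=E+\sum_{j<n}\beta_j\frac E{z^2-x_j^2},\qquad\beta_j=O(a^{-3}).
\]
By Lemma \ref{spaces}$(ii)$,
\begin{equation}\label{GE}
\|G-E\|+\|zG-zE\|=O(a^{-1})\|E\|.
\end{equation}
By partial fractions, $zG$ is a combination of the eigenvectors $Y_1,\dots,Y_n$ of \eqref{eigenvectors}. Hence $Q_c(zG)\le x^2Q_c(G)$. Since $G$ vanishes on $Z\cap(-\gamma_n,\gamma_n)$, we obtain
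\[
c\bigl(\|zG\|^2-x^2\|G\|^2\bigr)\ge Q(zG)-x^2Q(G)\ge(\gamma_n^2-x^2)Q(G)\ge c\,(\gamma_n^2-x^2)\|G\|^2 .
\]
As $c>0$, this says that $\|zG\|\ge\gamma_n\|G\|$. With \eqref{GE} it gives $\|zE\|>x\|E\|$ for large $a$.\endproof

\begin{lem}\label{high}
There is $n_0$ such that, for all $a\in\Omega$ and $n\ge n_0$, the zero $x_n(a)$ is outgoing whenever $1\le x_n(a)\le n^{2/3}$.
\end{lem}
\proof Write $x=x_n(a)$, $c=\epsilon(a)$ and $F=F_a$. Let $l$ be the number of $j$ with $\gamma_j\le3x$. Then $l=O(n^{2/3}\log n)$, so for large $n$
\begin{equation}\label{largen}
n\ge2l+1,\qquad64^n>2\,(9x^2)^{2l+1}.
\end{equation}
Put
\[
p(z)=\prod_{j\le n}(z^2-x_j(a)^2),\qquad q(z)=\prod_{j\le l}(z^2-\gamma_j^2),\qquad R=F/p,\qquad G=qR,
\]
and $y=p(3x)\ge(8x^2)^n$. By partial fractions, $G$ and $q^2R$ belong to $\cH_a$. At each point of $Z$ where $G\ne0$ one has $p\ge y$. Therefore
\[
y\,c\,\|G\|^2\le y\,Q(G)\le\int p\,G^2d\mu=Q(q^2R,F)=\frac c{2\pi}\int_\R p\,G^2dt,
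\]
that is, $\int_0^\infty(p-y)G^2dt\ge0$. On $[0,x]$ one has $|p|\le x^{2n}\le y/2$, on $[x,3x]$ one has $p\le y$, and on $[0,1]$ one has $q^2\ge1$. Hence
\[
\int_{3x}^\infty p\,G^2dt\ge\frac y2\int_0^1R^2dt .
\]
For $t\ge3x$ one has $q^2\le t^{4l}$ and $p\ge(8t^2/9)^n$. As $n\ge2l+1$, it follows that
\[
p\,G^2=F^2q^2/p\le(9x^2)^{2l+1}(8x^2)^{-n}F^2/t^2 .
\]
With \eqref{largen} we conclude that
\[
\int_{3x}^\infty\frac{F^2}{t^2-x^2}\,dt\ge\frac{(8x^2)^{2n}}{2\,(9x^2)^{2l+1}}\int_0^1R^2dt>x^{4n}\int_0^1R^2dt .
\]
On the other hand $R$ is a multiple of $\prod_{j>n}(1-z^2/x_j(a)^2)$, so $R^2$ decreases on $[0,x]$. Thus
\[
\int_0^x\frac{F^2}{x^2-t^2}\,dt\le x^{4n-2}\int_0^xR^2dt\le x^{4n-1}\int_0^1R^2dt .
\]
The last two inequalities give \eqref{outgoing}.\endproof

\begin{thm}\label{full}
If $\Omega$ contains a half-line $[a_0,\infty)$, then $F_a\to\Theta$ locally uniformly as $a\to\infty$.
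\end{thm}
\proof We use the following barrier principle. Suppose that $a_1\ge a_0$, that $x_n(a_1)>X$, and that $x_n(a)$ is outgoing whenever $a>a_1$ and $x_n(a)=X$. Then $x_n(a)>X$ for all $a\ge a_1$. Indeed $x_n$ is continuous, and the first $a>a_1$ with $x_n(a)=X$ would contradict Lemma \ref{velocity}.

Fix $n$ and $X\in(\gamma_{n-1},\gamma_n)$. By Theorem \ref{sequence} there are arbitrarily large $a_1$ with $x_n(a_1)>X$. By Lemma \ref{low} and the principle, $x_n(a)>X$ for all large $a$. Together with \eqref{upper} this shows that $x_n(a)\to\gamma_n$.

Next let $X_n=\min(\frac12x_n(a_0),n^{2/3})$. For large $n$ one has $X_n\ge1$, so Lemma \ref{high} and the principle give $x_n(a)>X_n$ for all $a\ge a_0$. Since $\sum X_n^{-2}<\infty$, dominated convergence gives $\Sigma(a)\to\Sigma_\infty$. We conclude by Theorem \ref{sequence}$(ii)$.\endproof

\section{The Weil quadratic form}\label{szeta}

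We put $a=\log\lambda$ and identify $L^2([\lambda^{-1},\lambda],du/u)$ with $L^2([-a,a])$ by $x=\log u$. We use three known facts, none of which depends on RH.
\begin{enumerate}
\item[(W1)] The form $QW_\lambda(f,f)$ is the sum of a bounded form and of $\frac1\pi\int|\widehat f(t)|^2\vartheta'(t)\,dt$, where $\vartheta$ is the Riemann--Siegel angle and $2\vartheta'(t)=\log(e+|t|)+O(1)$. For $f\in C_c^\infty(-a,a)$ it equals $\sum\overline{\widehat f(\bar\gamma)}\widehat f(\gamma)$, summed over the zeros of $\Xi$ with multiplicity \cite{We}, \cite[\S3]{CCM}.
\item[(W2)] The trigonometric polynomials on $[-a,a]$ are a core for this form \cite[Proposition 2.3]{CC}.
\item[(W3)] Suppose that its restriction to trigonometric polynomials of degree at most $N$ has a simple lowest eigenvalue with even eigenvector $\xi_{\lambda,N}$. Then the zeros of $\widehat\xi_{\lambda,N}$ are real \cite[Theorem 5.6]{CvS}. They form the spectrum of the selfadjoint operator $D_{\log}^{(\lambda,N)}$ of \cite{CCM}, and $\det_{\rm reg}(D_{\log}^{(\lambda,N)}-z)$ is a nonzero multiple of $\lambda^{-iz}\widehat\xi_{\lambda,N}(z)$ \cite[Theorem 1.1]{CCM}.
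\end{enumerate}
Let $\lambda$ be admissible. By (W2) and the min-max principle, as in the proof of \cite[Theorem 6.1]{CvS}, the hypothesis of (W3) holds for large $N$, and $\xi_{\lambda,N}\to\xi_\lambda$ in $L^2$ for a suitable normalization. In particular $\widehat\xi_\lambda$ has only real zeros.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
If $(b)$ holds, then $\Xr$ has only real zeros by Hurwitz's theorem. Since $\zeta$ does not vanish on $(0,1)$, $\Xi$ has no zero on the imaginary axis. So $\Xi$ and $\Xr$ have the same zero set, and RH follows.

Conversely assume RH, and let $\mu$ be the counting measure of the zeros of $\Xi$, with multiplicity. It is even, $\gamma_1>14$, and $\mu([0,T])=O(T\log T)$. By (W1) the Fourier transform maps the form domain of $QW_\lambda$ onto $\cH_a$, and the form norm is equivalent to $\|\cdot\|_{\log}$. For $f\in C_c^\infty(-a,a)$ one has $QW_\lambda(f,f)=Q(\widehat f)$. This identity extends to the whole domain by Lemma \ref{spaces}$(iv)$, since an approximating sequence is Cauchy in $L^2(\mu)$ and converges pointwise. So \eqref{hyp} holds.

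Now $\lambda$ is admissible exactly when $a\in\Omega$, and then $\widehat\xi_\lambda=F_a$ and $\Sigma_\lambda=\Sigma(a)$. Also $\Xr=\Theta$. Theorem \ref{sequence}$(i),(ii)$ gives $(b)$ and Theorem \ref{main2}$(i)$. Theorem \ref{sequence}$(iii)$ and Proposition \ref{test} give Theorem \ref{main2}$(ii)$. Theorem \ref{full} gives Theorem \ref{main2}$(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Convergence to $\Xi$ implies RH by Hurwitz's theorem. Under RH the normalized limit is $\Xr$ by Theorem \ref{main2}$(iii)$, and this is a multiple of $\Xi$ exactly when the zeros are simple.
\end{proof}

\begin{cor}
RH holds if and only if there are $\lambda_n,N_n\to\infty$ for which the operators $D_n=D_{\log}^{(\lambda_n,N_n)}$ of {\rm(W3)} are defined and
\[
\lambda_n^{iz}\,\frac{\det_{\rm reg}(D_n-z)}{\det_{\rm reg}(D_n)}\longrightarrow\Xr(z)
\]
locally uniformly. The $j$-th positive eigenvalue of $D_n$ then tends to $\gamma_j$ for every $j$.
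\end{cor}
\proof Under RH take $\lambda_n$ from Theorem \ref{main1}. Take $N_n\ge n$ so large that (W3) applies and $|\widehat\xi_{\lambda_n,N_n}-\widehat\xi_{\lambda_n}|\le1/n$ for $|z|\le n$. The converse and the last assertion follow from (W3) and Hurwitz's theorem.\endproof

\begin{rem}
These results do not prove RH. They show that the strategy of \cite{CCM}, carried out along a sequence, requires nothing beyond it. We do not know whether RH alone makes every large $\lambda$ admissible, or gives convergence along all admissible $\lambda$. What it does give for every large admissible $\lambda$, by Lemma \ref{attract}$(i)$ and Proposition \ref{test}, is a zero of $\widehat\xi_\lambda$ within $O(\lambda^Ce^{-2\pi\lambda^2})$ of each fixed $\gamma_j$.
\end{rem}

\appendix
\section{Test functions which isolate one zero}

Connes and Consani \cite{CC} produce near null vectors of $QW_\lambda$ by applying the map $g\mapsto u^{1/2}\sum_{n\ge1}g(nu)$ to prolate functions, and this is made quantitative in \cite{Ka,CK}. We follow their idea with two changes. Since powers of $\lambda$ do not matter here, we replace the prolate function by an explicit window of Kaiser--Bessel type. We also divide out one zero.

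\begin{prop}\label{test}
Assume RH, and let $\mu$ be the counting measure of the zeros of $\Xi$. There is an absolute constant $C$ such that $\delta_\gamma(a)=O\bigl(e^{Ca}\exp(-4\pi e^{2a})\bigr)$ as $a\to\infty$, for each zero $\gamma>0$.
\end{prop}
\proof Let $\nu\ge2$ be defined by $a=\log\nu+\nu^{-2}$, and put $\beta=2\pi\nu^2=2\pi e^{2a}+O(1)$. The letter $C$ denotes absolute constants. Let
\[
\varphi(w)=\int_{-1}^1(1-v^2)^8\cos(v\sqrt w)\,dv,\qquad g(u)=\frac{\varphi\bigl(4\pi^2\nu^2(u^2-\nu^2)\bigr)}{\varphi(-\beta^2)} .
\]
The entire function $\varphi$ is a multiple of $w^{-17/4}J_{17/2}(\sqrt w)$. The standard estimates for Bessel functions give
\[
\varphi^{(l)}(w)=O\bigl((1+w)^{-(9+l)/2}\bigr)\quad(w\ge0),\qquad\varphi(-y^2)\sim{\rm const}\cdot e^yy^{-9}\quad(y\to\infty).
\]

For $u\ge\nu$ put $w=4\pi^2\nu^2(u^2-\nu^2)$. Then $u\partial_u=2(w+\beta^2)\partial_w$ and $1+w\ge(w+\beta^2)/\beta^2=u^2/\nu^2$. Hence
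\begin{equation}\label{tail}
|(u\partial_u)^lg(u)|\le\nu^Ce^{-\beta}u^{-4},\qquad u\ge\nu,\quad0\le l\le5 .
\end{equation}
For $0\le u\le\nu$ put $y=2\pi\nu\sqrt{\nu^2-u^2}$. Then $\beta-y\ge\pi u^2$, and $\beta-y\to\pi u^2$ as $\nu\to\infty$. Hence
\[
0<g(u)\le C(1+\beta-y)^9e^{-(\beta-y)}\le Ce^{-u^2},\qquad g(u)\to e^{-\pi u^2}.
\]
By dominated convergence, for $0<\Re s<3$,
\begin{equation}\label{mellin}
\widetilde g(s):=\int_0^\infty g(u)u^{s-1}du\longrightarrow\tfrac12\pi^{-s/2}\Gamma(s/2)\ne0 .
\end{equation}

The function $g$ is even, integrable, and entire of exponential type $2\pi\nu$. So $\int g(u)e^{-2\pi iuv}du$ vanishes for $|v|\ge\nu$. Poisson's formula then gives $\sum_{n\in\Z}g(nu)=u^{-1}\int g$ for $0<u\le1/\nu$. Therefore
\[
f(x)=\bigl(\partial_x^2-\tfrac14\bigr)\Bigl(e^{x/2}\sum_{n\ge1}g(ne^x)\Bigr)
\]
fulfills, using \eqref{tail} for the second property,
\begin{equation}\label{ftail}
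f(x)=0\quad(x\le-\log\nu),\qquad|f^{(l)}(x)|\le\nu^Ce^{-\beta}e^{-3x}\quad(x\ge\log\nu,\ 0\le l\le3).
\end{equation}
With $s=\frac12-iz$ one has $\widehat f(z)=s(s-1)\zeta(s)\widetilde g(s)$. This holds for $1<\Re s<3$ by integration by parts and termwise integration, and for $0<\Re s<3$ by analytic continuation.

Let $m$ be the multiplicity of $\gamma$. Applying \eqref{division} $m$ times with $w=\gamma$, we get a function $f_1$ with $\widehat f_1=\widehat f/(z-\gamma)^m$, which still fulfills \eqref{ftail}. The function $\widehat f_1$ vanishes on $Z\setminus\{\gamma\}$, and by \eqref{mellin} $\widehat f_1(\gamma)$ has a nonzero limit as $\nu\to\infty$.

Let $\chi$ be smooth, equal to $1$ for $x\le\log\nu$ and to $0$ for $x\ge a$, with derivatives of order at most $3$ bounded by $C\nu^6$. Let $H=\widehat{\chi f_1}$. Three integrations by parts and \eqref{ftail} give
\[
|H(t)-\widehat f_1(t)|\le\nu^Ce^{-\beta}(1+|t|)^{-3},\qquad t\in\R .
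\]
So $G=(z-\gamma)H/H(\gamma)$ belongs to $\cH_a$, with $G(\gamma)=0$, $G'(\gamma)=1$ and $Q(G)=O(\nu^Ce^{-2\beta})$.\endproof

\end{document}
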